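# A short proof of the Fang–Zi theorem on Oldroyd-B flows with large vertical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Zi proved that the incompressible Oldroyd-B system is globally well posed in critical Besov spaces, for every coupling parameter $\omega\in(0,1)$, for a class of data whose vertical velocity may be large. We give a short proof. Their linear analysis is replaced by an elementary lemma on two skew-coupled dissipative equations, and the nonlinear argument becomes one scalar Gronwall inequality. The proof also improves the dependence on $1-\omega$.

## 1. Introduction

On $\mathbb R^d$, $d\ge2$, consider

$$
\begin{cases}
\mathrm{Re}\,(\partial_tu+u\cdot\nabla u)-(1-\omega)\Delta u+\nabla\Pi=\operatorname{div}\tau,\\
\mathrm{We}\,(\partial_t\tau+u\cdot\nabla\tau+g_\alpha(\tau,\nabla u))+\tau=2\omega D(u),\\
\operatorname{div}u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
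\end{cases}\tag{1}
$$

Here $\mathrm{Re},\mathrm{We}>0$, $\omega\in(0,1)$, and the stress $\tau$ is a symmetric matrix. The symmetric and antisymmetric parts of $\nabla u$ are $D(u)$ and $W(u)$, and

$$g_\alpha(\tau,\nabla u)=\tau W(u)-W(u)\tau-\alpha\big(D(u)\tau+\tau D(u)\big),\qquad \alpha\in[-1,1].$$

### Notation

Put $s=d/2$ and $\nu=1-\omega$. Write $u=(u^h,u^d)$ with $u^h=(u^1,\dots,u^{d-1})$, and let $\mathbb P$ be the Leray projector. The constants $C,C_0,C_*,K$ depend only on $d,\mathrm{Re},\mathrm{We}$.

Let $f_q=\dot\Delta_qf$, $q\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks, with spectrum in $\mathcal C_q=\{\frac34 2^q\le|\xi|\le\frac83 2^q\}$. Write $\dot B^r=\dot B^r_{2,1}$ and

$$\|f\|_r=\|f\|_{\dot B^r}=\sum_q2^{qr}\|f_q\|_{L^2},\qquad 
\|f\|_{\tilde L^\infty_t\dot B^r}=\sum_q2^{qr}\sup_{[0,t]}\|f_q\|_{L^2}.$$

We measure velocities and the stress by

$$[v]_t=\|v\|_{\tilde L^\infty_t\dot B^{s-1}}+\nu\int_0^t\|v\|_{s+1},\qquad 
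S(t)=\|\tau\|_{\tilde L^\infty_t\dot B^{s}}+\int_0^t\|\tau\|_s .$$

The space $\mathcal E_T$ consists of the pairs $(u,\tau)\in C([0,T];\dot B^{s-1}\times\dot B^s)$ with $[u]_T+S(T)<\infty$. The space $\mathcal E$ is defined in the same way on $[0,\infty)$.

Throughout, $u_0\in\dot B^{s-1}$ is divergence free, $\tau_0\in\dot B^s$ is symmetric, and

$$m=\|u_0^d\|_{s-1},\qquad \delta=\|u_0^h\|_{s-1}+\omega m+\|\tau_0\|_s .$$

### The theorem

Let $\sigma=\mathbb P\operatorname{div}\tau$. For $\bullet\in\{h,d\}$ put

$$M^\bullet(t)=\|u^\bullet\|_{\tilde L^\infty_t\dot B^{s-1}}+\|\sigma^\bullet\|_{\tilde L^\infty_t\dot B^{s-1}}+\int_0^t\big(\|u^\bullet\|_{s+1}+\|\sigma^\bullet\|_{\dot B^{s+1,s-1}}\big),$$

where

$$\|f\|_{\dot B^{s+1,s-1}}=\sum_{q\le q_0}2^{q(s+1)}\|f_q\|_{L^2}+\sum_{q>q_0}2^{q(s-1)}\|f_q\|_{L^2}.$$

We allow any threshold with $2^{q_0}\le C/\nu$. This covers both a fixed $q_0$ and the $\omega$-dependent value chosen in the proof in [4].

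**Theorem A** (Fang–Zi [4, Theorem 1.1]). *There is a constant $C_0$ such that, if*

$$C_0\nu^{-9}\,\delta\,\exp(C_0\nu^{-12}m^2)\le1,$$

*then (1) has a unique global solution in $\mathcal E$, and for all $t\ge0$*

$$M^d(t)\le C_0\nu^{-3}\big(1+m+\|\sigma^d(0)\|_{s-1}\big),$$

$$\max\{M^h(t),S(t)\}\le C_0\nu^{-6}\,\delta\,\exp(C_0\nu^{-12}m^2).$$

The displayed statement in the arXiv version of [4] has $\|\tau_0\|_{s-1}$ in place of $\|\tau_0\|_s$. This is a misprint: the abstract and the proof there use $\|\tau_0\|_s$. With the misprinted norm and $u_0=0$, the bound on $S(0)$ would read $\|\tau_0\|_s\le C_0\nu^{-6}\|\tau_0\|_{s-1}$, which fails for small $\tau_0$ of high frequency.

### Previous work

Chemin and Masmoudi [2] developed the local theory in critical spaces and proved global existence for small data and small $\omega$. For small $\omega$ it suffices to insert the transport estimate for $\tau$ into the heat estimate for $u$.

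For general $\omega$, the natural tool is the classical cancellation

$$(\operatorname{div}\tau,u)_{L^2}+(D(u),\tau)_{L^2}=0, \tag{2}$$

used for instance by Chen and Miao [3] in non-critical spaces. Applied directly, (2) puts $u$ and $\tau$ at the same regularity, whereas their critical regularities differ by one derivative. Zi, Fang and Zhang [8] obtained the critical small-data theorem for all $\omega$ by using the Green matrix of the linearized system and Lagrangian coordinates.

The only proof of Theorem A that I know is the original one. Because of the derivative mismatch, it works with an auxiliary system for $(u,\mathbb P\operatorname{div}\tau)$. It uses:

- three energy functionals on three frequency ranges, two of them with cross terms;
- commutators of the transport operator with $\mathbb P$ and $(-\Delta)^{-1/2}$;
- anisotropic inequalities for $u^d$;
- a bootstrap on three quantities under five smallness conditions.

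Shang's preprint [6] proposes a short argument for small data, and does not treat large $u_0^d$. It adds the heat and transport estimates with weights. The absorption leading to its inequality (2.4) requires, in its notation, $C_1C_2<aC_0$, which is a weak-coupling condition. Some use of the sign of the coupling is unavoidable. If $2\omega D(u)$ is replaced by $-2\omega D(u)$, the linearized characteristic equation becomes $(\mathrm{Re}\,\lambda+\nu|\xi|^2)(\mathrm{We}\,\lambda+1)=\omega|\xi|^2$, which has a positive root when $\omega>1/2$.

### What is new

We show that (2) does suffice in critical spaces. On each dyadic block, one first subtracts the uncoupled solution of whichever equation is more strongly damped. The basic energy inequality then produces the required shift of one derivative. None of the four ingredients listed above is needed, and the result is stronger.

**Theorem B.** *There is a constant $C_*$ such that, if*

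$$\eta:=C_*\,\delta\,\exp(C_*\nu^{-4}m^2)\le\nu^3,$$

*then (1) has a unique global solution in $\mathcal E$, and for all $t\ge0$*

$$[u^h]_t+S(t)\le\eta/\nu,\qquad [u]_t\le C_*m+\eta/\nu .$$

Subtracting a free solution is a familiar device in local existence theory. The new point is to combine it with (2) as in the lemma of Section 3. The use of $\partial_du^d=-\operatorname{div}_hu^h$ to allow a large vertical velocity comes from work of T. Zhang [7] and Paicu and P. Zhang [5] on the Navier–Stokes equations, and it is also used in [4].

## 2. Quoted results

We use the textbook bounds $\|f\|_{L^\infty}\le C\|f\|_s$ and $\|\nabla f\|_r\le C\|f\|_{r+1}$, and the standard product and commutator estimates

$$\|fg\|_r\le C\|f\|_s\|g\|_r\qquad\text{for } r\in\{s-1,s\}, \tag{3}$$

$$\sum_q2^{qs}\big\|[v\cdot\nabla,\dot\Delta_q]f\big\|_{L^2}\le C\|v\|_{s+1}\|f\|_s . \tag{4}$$

See [1, Chapter 2], in particular Theorems 2.47 and 2.52 for (3), and Lemma 2.100 in its homogeneous form for (4). The Cauchy–Schwarz inequality gives

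$$\|f\|_s^2\le\|f\|_{s-1}\|f\|_{s+1}. \tag{5}$$

As in [4, Section 4], we also quote the local theory, which holds for data of any size.

**Local theory** (Chemin–Masmoudi [2]). *System (1) has a unique maximal solution on an interval $[0,T^*)$, $T^*>0$, that belongs to $\mathcal E_T$ for every $T<T^*$. If*

$$\int_0^{T^*}\|\nabla u\|_{L^\infty}+\sup_{[0,T^*)}\|\tau\|_{L^\infty}<\infty,$$

*then $T^*=\infty$.*

## 3. Two skew-coupled dissipative equations

Let $H$ be a real Hilbert space. Suppose that $A\in L^1(0,T;\mathcal L(H))$ satisfies $(A(t)z,z)\ge a|z|^2$ for all $z\in H$. We abbreviate this to $A\ge a$; the operators $A(t)$ need not be symmetric. If $z$ is absolutely continuous and $z'+Az=f\in L^1(0,T;H)$, then

$$|z(t)|+a\int_0^t|z|\le|z(0)|+\int_0^t|f|. \tag{6}$$

Indeed, $|z|'=(z',z)/|z|\le-a|z|+|f|$ almost everywhere on $\{z\ne0\}$, and $|z|'=0$ almost everywhere on $\{z=0\}$.

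**Lemma.** *Let $H_1,H_2$ be real Hilbert spaces, and let $L:H_2\to H_1$ be linear with $\|L\|\le b$. For $i=1,2$, let $A_i\in L^1(0,T;\mathcal L(H_i))$ with $A_i\ge a_i>0$, and let $f_i\in L^1(0,T;H_i)$. Suppose that $x_1,x_2$ are absolutely continuous and*

$$x_1'+A_1x_1=Lx_2+f_1,\qquad x_2'+A_2x_2=-L^*x_1+f_2 .$$

*Put*

$$X_i=\max\Big\{\sup_{[0,T]}|x_i|,\ a_i\int_0^T|x_i|\Big\},\qquad F_i=|x_i(0)|+\int_0^T|f_i| .$$

*Then, for $(i,j)=(1,2)$ and $(i,j)=(2,1)$,*

$$X_i\le\Big(1+\frac{b^2}{a_1a_2}\Big)F_i+\frac b{a_j}F_j . \tag{7}$$

*Proof.* The statement is unchanged if we exchange the indices and replace $L$ by $-L^*$. So assume $a_1\le a_2$.

Let $y$ solve the linear ordinary differential equation $y'+A_2y=f_2$ with $y(0)=x_2(0)$. By (6), $\int_0^T|y|\le F_2/a_2$. The pair $z=(x_1,x_2-y)\in H_1\oplus H_2$ satisfies

$$z'+\begin{pmatrix}A_1&-L\\ L^*&A_2\end{pmatrix}z=\begin{pmatrix}f_1+Ly\\0\end{pmatrix},\qquad z(0)=\begin{pmatrix}x_1(0)\\0\end{pmatrix}.$$

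The off-diagonal part of the matrix is skew-adjoint, so the matrix is $\ge a_1$. Since $|x_1|\le|z|$, inequality (6) gives

$$X_1\le F_1+\frac b{a_2}F_2 .$$

Applying (6) to the equation for $x_2$ now gives

$$X_2\le F_2+\frac b{a_1}X_1\le\Big(1+\frac{b^2}{a_1a_2}\Big)F_2+\frac b{a_1}F_1 .\qquad\square$$

The lemma does not require $b^2/(a_1a_2)$ to be small, which is why all $\omega\in(0,1)$ are allowed. In the application, $b/a_1$ is proportional to $2^{-q}$, which is the shift of one derivative. Low and high frequencies are the two symmetric cases $a_1\le a_2$ and $a_2\le a_1$.

## 4. Proof of Theorem B

Let $(u,\tau)$ be the maximal solution. For $t<T^*$ define

$$N(t)=\delta+\int_0^t\big(\|u^h\|_s\|u\|_s+\|u\|_{s+1}\|\tau\|_s\big).$$

By (5), $N$ is finite and continuous on $[0,T^*)$. We bound the solution in terms of $N$, and then bound $N$.

### Step 1. The nonlinear terms

Apply $\mathbb P\dot\Delta_q$ to the first equation of (1) and $\dot\Delta_q$ to the second:

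$$\partial_tu_q-\frac{\nu}{\mathrm{Re}}\Delta u_q=\frac1{\mathrm{Re}}\mathbb P\operatorname{div}\tau_q+G_q, \tag{8}$$

$$\partial_t\tau_q+u\cdot\nabla\tau_q+\frac1{\mathrm{We}}\tau_q=\frac{2\omega}{\mathrm{We}}D(u_q)+R_q . \tag{9}$$

Here

$$G_q=-\mathbb P\dot\Delta_q(u\cdot\nabla u),\qquad R_q=[u\cdot\nabla,\dot\Delta_q]\tau-\dot\Delta_qg_\alpha(\tau,\nabla u).$$

Since $\operatorname{div}u=0$,

$$u\cdot\nabla u=u^h\cdot\nabla_hu+u^d\,\big(\partial_du^h,\,-\operatorname{div}_hu^h\big).$$

Each term contains $u^h$, so (3) with $r=s-1$ gives $\|u\cdot\nabla u\|_{s-1}\le C\|u^h\|_s\|u\|_s$. By (4) and (3) with $r=s$, we also have $\sum_q2^{qs}\|R_q\|_{L^2}\le C\|u\|_{s+1}\|\tau\|_s$. Hence

$$\int_0^t\sum_q\big(2^{q(s-1)}\|G_q\|_{L^2}+2^{qs}\|R_q\|_{L^2}\big)\le CN(t). \tag{10}$$

### Step 2. The linear estimate

Fix $q$ and $t<T^*$. Among real $L^2$ fields with spectrum in $\mathcal C_q$, let $H_1$ be the divergence-free vector fields and $H_2$ the symmetric matrix fields. Let $J$ be the $L^2$-orthogonal projection onto $H_2$. Put $\theta=(2\omega\,\mathrm{Re}/\mathrm{We})^{1/2}$ and

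$$A_1=-\frac{\nu}{\mathrm{Re}}\Delta,\qquad A_2z=J(u\cdot\nabla z)+\frac z{\mathrm{We}},\qquad L=\frac{\theta}{\mathrm{Re}}\mathbb P\operatorname{div}.$$

These operators are bounded, and $\|A_2\|\le C(1+2^q\|u\|_{L^\infty})$ is integrable on $[0,t]$. Since $\operatorname{div}u=0$, we have $(u\cdot\nabla z,z)_{L^2}=0$ for $z\in H_2$. So we may take

$$a_1=\frac{9\,\nu\,4^q}{16\,\mathrm{Re}},\qquad a_2=\frac1{\mathrm{We}},\qquad b=\frac{8\,\theta\,2^q}{3\,\mathrm{Re}} .$$

By (2), $L^*=-\frac{\theta}{\mathrm{Re}}D$, so that $-L^*(\theta u_q)=\frac{2\omega}{\mathrm{We}}D(u_q)$. Multiplying (8) by $\theta$ and applying $J$ to (9) therefore gives the system of the lemma, with

$$x_1=\theta u_q,\qquad x_2=\tau_q,\qquad f_1=\theta G_q,\qquad f_2=JR_q .$$

The equations and (10) show that $x_i'\in L^1(0,t;H_i)$, so the $x_i$ are absolutely continuous. Moreover,

$$1+\frac{b^2}{a_1a_2}\le\frac C\nu,\qquad \frac{b\,\theta}{a_1}\le\frac C\nu\,\omega\,2^{-q}.$$

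Thus (7) with $i=2$ yields

$$\sup_{[0,t]}\|\tau_q\|_{L^2}+\int_0^t\|\tau_q\|_{L^2}\le\frac C\nu\Big(\|\tau_q(0)\|_{L^2}+\omega2^{-q}\|u_q(0)\|_{L^2}+\int_0^t\big(\|R_q\|_{L^2}+2^{-q}\|G_q\|_{L^2}\big)\Big).$$

Multiply by $2^{qs}$ and sum over $q$. By (10) and $\|\tau_0\|_s+\omega\|u_0\|_{s-1}\le\delta$, we obtain

$$S(t)\le CN(t)/\nu .$$

Now regard (8) as a heat equation with a known right-hand side. Apply (6), with $a=a_1$, to its horizontal and vertical parts separately, multiply by $2^{q(s-1)}$, and sum. For $\bullet\in\{h,d\}$ this gives

$$[u^\bullet]_t\le C\big(\|u_0^\bullet\|_{s-1}+S(t)+N(t)\big).$$

Since $\|u_0^h\|_{s-1}\le N(t)$, there is a constant $K\ge1$ such that, for all $t<T^*$,

$$[u^h]_t+S(t)\le\frac{K N(t)}{\nu},\qquad [u]_t\le K\Big(m+\frac{N(t)}\nu\Big). \tag{11}$$

### Step 3. Gronwall's inequality

By (5) and Young's inequality,

$$\|u^h\|_s\|u\|_s\le\frac{\nu^2}{2K}\|u^h\|_{s+1}+\frac K{2\nu^2}\|u\|_s^2\,\|u^h\|_{s-1}.$$

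By (11), the integral over $[0,t]$ of the first term on the right is at most $N(t)/2$. Also by (11), $\|u^h\|_{s-1}$ and $\|\tau\|_s$ are at most $KN/\nu$ at each time. The definition of $N$ therefore gives

$$N(t)\le2\delta+\int_0^t\Big(\frac{K^2}{\nu^3}\|u\|_s^2+\frac{2K}{\nu}\|u\|_{s+1}\Big)N .$$

We have $\int_0^t\|u\|_{s+1}\le[u]_t/\nu$, and (5) gives $\int_0^t\|u\|_s^2\le[u]_t^2/\nu$. By Gronwall's inequality,

$$N(t)\le2\delta\exp\Big(\big(1+K\nu^{-2}[u]_t\big)^2\Big). \tag{12}$$

Take $C_*=4Ke^{8K^4}$, and suppose that $N(t)\le\nu^3$ for some $t<T^*$. Then (11) gives

$$\big(1+K\nu^{-2}[u]_t\big)^2\le4K^4(1+\nu^{-2}m)^2\le8K^4(1+\nu^{-4}m^2).$$

So (12) and the hypothesis $\eta\le\nu^3$ improve the assumed bound to

$$N(t)\le\frac{\eta}{2K}\le\frac{\nu^3}2 .$$

Since $N$ is continuous and $N(0)=\delta\le\nu^3$, it follows that $N\le\eta/(2K)$ on all of $[0,T^*)$.

Now (11) gives the bounds of Theorem B on $[0,T^*)$. In particular, $\int_0^{T^*}\|\nabla u\|_{L^\infty}$ and $\sup_{[0,T^*)}\|\tau\|_{L^\infty}$ are finite, so $T^*=\infty$. The bounds are uniform in $t$, so $(u,\tau)\in\mathcal E$. Uniqueness is part of the local theory. $\square$

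## 5. Proof of Theorem A

If $C_0\ge C_*$, the hypothesis of Theorem A gives $\eta\le\nu^9\le\nu^3$, so Theorem B applies. Since $\|\sigma_q\|_{L^2}\le C2^q\|\tau_q\|_{L^2}$ and $4^{q_0}\le C\nu^{-2}$,

$$\|\sigma\|_{\tilde L^\infty_t\dot B^{s-1}}+\int_0^t\|\sigma\|_{\dot B^{s+1,s-1}}\le C\nu^{-2}S(t).$$

Hence $M^\bullet(t)\le\nu^{-1}[u^\bullet]_t+C\nu^{-2}S(t)$. The bounds of Theorem B and $\eta\le\nu^3$ then give

$$M^h(t)+S(t)\le C\nu^{-3}\,\delta\,\exp(C_*\nu^{-4}m^2),\qquad M^d(t)\le C\nu^{-1}(1+m).$$

As $0<\nu<1$, these imply all the estimates of Theorem A once $C_0$ is large enough. $\square$

## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Grundlehren Math. Wiss. 343, Springer, 2011.
2. J.-Y. Chemin, N. Masmoudi, About lifespan of regular solutions of equations related to viscoelastic fluids, *SIAM J. Math. Anal.* 33 (2001), 84–112.
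3. Q. Chen, C. Miao, Global well-posedness of viscoelastic fluids of Oldroyd type in Besov spaces, *Nonlinear Anal.* 68 (2008), 1928–1939.
4. D. Fang, R. Zi, Global solutions to the Oldroyd-B model with a class of large initial data, *SIAM J. Math. Anal.* 48 (2016), 1054–1084; arXiv:1509.06098.
5. M. Paicu, P. Zhang, Global solutions to the 3-D incompressible anisotropic Navier–Stokes system in the critical spaces, *Comm. Math. Phys.* 307 (2011), 713–759.
6. H. Shang, Global well-posedness and large time behavior for the Oldroyd-B model, arXiv:2406.04754 (2024).
7. T. Zhang, Global wellposed problem for the 3-D incompressible anisotropic Navier–Stokes equations in an anisotropic space, *Comm. Math. Phys.* 287 (2009), 211–224.
8. R. Zi, D. Fang, T. Zhang, Global solution to the incompressible Oldroyd-B model in the critical $L^p$ framework: the case of the non-small coupling parameter, *Arch. Ration. Mech. Anal.* 213 (2014), 651–687.
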